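\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oR}{\overline{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Toric Richardson varieties in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

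\begin{document}

\begin{abstract}
We classify the toric Richardson varieties in every partial flag variety $G/P$ of finite type, allowing tori which do not act on $G/P$. More generally, we compute the rank of the automorphism group of every such Richardson variety. For projected Richardson varieties in simply laced and symmetric Kac--Moody types, we show that this rank is the Kazhdan--Lusztig $d$-invariant, so that the closed variety is toric exactly when the open one is a torus. We also list the finite-dimensional $G/P$ in which this equivalence fails.
\end{abstract}

\maketitle

\section{Introduction}

Richardson varieties and their projections stratify flag varieties, and they often have symmetries which the ambient space lacks. Let $G$ be a complex semisimple group or, more generally, a symmetrizable Kac--Moody group. Let $B,B^-$ be opposite Borel subgroups, $T=B\cap B^-$, and $W$ the Weyl group. For $v\le w$ in $W$, the \emph{open Richardson variety} $R_{v,w}=BwB/B\cap B^-vB/B$ has dimension $\ell(v,w)=\ell(w)-\ell(v)$, and we write $\oR_{v,w}$ for its closure. The \emph{$d$-invariant} is read off from the $R$-polynomial $q^{\ell(v,w)}-d_{v,w}q^{\ell(v,w)-1}+\cdots$ of the interval $[v,w]$.

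Fix a dominant weight $\lambda$ with stabilizer $W_J$. Let $P$ be the corresponding parabolic subgroup, $\pi:G/B\to G/P$ the projection, and $W^J$ the set of minimal coset representatives. The \emph{projected Richardson variety} is $\Pi_{v,w}=\pi(\oR_{v,w})$. Following \cite{KLS}, we index it by a pair with $w\in W^J$, so that $\Pi^\circ_{v,w}=\pi(R_{v,w})$ is an open subset isomorphic to $R_{v,w}$. If $v\in W^J$ as well, then $\Pi_{v,w}$ is an intersection of two opposite Schubert varieties, and is called a \emph{Richardson variety of $G/P$}. We study the largest dimension $r(\Pi_{v,w})$ of a torus acting faithfully on $\Pi_{v,w}$. The variety is toric exactly when $r(\Pi_{v,w})=\ell(v,w)$.

The varieties which are toric for $T$ itself are well understood, see \cite{CNS,CS,TW}. For arbitrary tori, E.~Gorsky, Kim and Sherman-Bennett \cite{GKS} proved in type $A$ that $\oR_{v,w}$ is toric if and only if $R_{v,w}$ is a torus, if and only if $[v,w]$ is a lattice. Bossinger, M.~Gorsky and Simental \cite{BGS} extended this to $G/B$ in all finite types. They also showed that, in finite type, a torus of dimension $d_{v,w}$ acts on $\oR_{v,w}$ and on $\Pi_{v,w}$. Toric positroid varieties were classified by McNeill \cite{McNeill} and, as noted there, by Gonzales, Le and Lowen.

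In $G/B$ and in Grassmannians the strata are cut out by extremal Pl\"ucker coordinates, so any torus commuting with $T$ preserves them. This is false for general $G/P$, and the classification can fail with it. For instance, $\PP^3=\mathrm{Sp}_4/P$ is toric, while its interval $[e,s_1s_2s_1]$ is not a lattice. This is one of Demazure's flag varieties with extra automorphisms \cite{Demazure}. The next definition isolates the cause.

\begin{definition}\label{def: quad}
A \emph{diamond} is a Bruhat interval $D$ of length two. If the four weights in $D\lambda$ are distinct, we call $D\lambda$ and its $W$-translates \emph{quadrilaterals}. A quadrilateral $Q$ is planar and its four sides are parallel to real roots, which generate a lattice $\Lambda_Q$. We call $Q$ \emph{exceptional} if both of its diagonals are parallel to real roots lying in $\Lambda_Q$. A diamond $D$ is exceptional if $D\lambda$ is an exceptional quadrilateral.
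\end{definition}

Our first result says that exceptional diamonds are the only obstacle.

\begin{theorem}\label{thm: A}
Let $G$ be a symmetrizable Kac--Moody group, and let $v\le w$ with $w\in W^J$. Then $r(\Pi_{v,w})\ge d_{v,w}$. Suppose that $[v,w]$ contains no exceptional diamond, which is automatic if the Cartan matrix is symmetric or if $P=B$. Then $r(\Pi_{v,w})=d_{v,w}$, and the following are equivalent:
\begin{enumerate}[(a)]
\item $\Pi^\circ_{v,w}$ is isomorphic to a torus.
\item $\Pi_{v,w}$ is toric.
\item No subinterval of $[v,w]$ is isomorphic to the Bruhat order on $S_3$.
\item $[v,w]$ is a lattice.
\end{enumerate}
\end{theorem}

Our second result removes the hypothesis for all Richardson varieties of finite type. The $T$-fixed points of $\Pi_{v,w}$ are indexed by the set of weights $M_{v,w}=\{x\lambda: v\le x\le w\}$. Put
\[
\CV_{v,w}=\{f:M_{v,w}\to\C \ :\ f \text{ is affine on every non-exceptional quadrilateral } Q\subset M_{v,w}\}.
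\]
Each such $Q$ imposes one linear equation on $f$.

\begin{theorem}\label{thm: B}
Let $G$ be semisimple of any finite type, let $P$ be any parabolic subgroup, and let $v\le w$ in $W^J$. Then
\[
r(\Pi_{v,w})=\dim \CV_{v,w}-1 .
\]
In particular, the Richardson variety $\Pi_{v,w}$ is toric if and only if $\dim\CV_{v,w}=\ell(v,w)+1$.
\end{theorem}

The proof identifies $\CV_{v,w}/\C$ with the Lie algebra of a maximal torus of $\Aut(\Pi_{v,w})$. The moment polytope for this torus is therefore the convex hull of the evaluation functionals $f\mapsto f(\mu)$, $\mu\in M_{v,w}$. We also obtain the exact range of finite type flag varieties in which the theorem of \cite{GKS} holds unchanged.

\begin{corollary}\label{cor: range}
Let $G$ be simple of finite type and $P\ne G$. Conditions (a)--(d) are equivalent for all projected Richardson varieties in $G/P$, except in the following cases:
\begin{itemize}
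\item $G$ has type $B_n$ and $\lambda=(\lambda_1,\dots,\lambda_n)$ has two equal nonzero coordinates;
\item $G$ has type $C_n$, $F_4$ or $G_2$ and $J$ contains a long simple root.
\end{itemize}
In each of these cases $G/P$ contains a toric Richardson variety whose interval is not a lattice.
\end{corollary}

The lower bound in Theorem \ref{thm: A} is due to \cite{BGS} in finite type. We prove it in general without cluster structures. The upper bound comes from counting functions which are affine on diamonds. For $P=B$ this count is closely related to work of Dyer \cite{Dyer97}, Patimo \cite{Patimo} and Barkley--Gaetz--Lam \cite{BGL}. For Theorem \ref{thm: B} we must construct automorphisms which move the strata. We do this by hand in rank at most three, and then glue vector fields using a vanishing theorem for the tangent bundle of $G/P$. Restricting this bundle and inducting along $\PP^1$-fibrations is a method used by Kannan \cite{Kannan} for Schubert varieties in $G/B$.

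We do not settle the following cases, in which we only prove the lower bound.

\begin{question}
What is $r(\Pi_{v,w})$ when $[v,w]$ contains an exceptional diamond and either $v\notin W^J$ or $W$ is infinite?
\end{question}

Section \ref{sec: background} collects the facts we need about Richardson varieties and Bruhat intervals. We prove Theorem \ref{thm: A} and Corollary \ref{cor: range} in Section \ref{sec: projected}, and Theorem \ref{thm: B} in Section \ref{sec: finite}. Section \ref{sec: examples} contains examples.

\section{Background}\label{sec: background}

By a root we mean a real root. We write $\Phi$ for the set of roots, $U_\beta$ for root subgroups, and $\rho$ for a regular dominant weight. A vector field is a global derivation of the structure sheaf. Vector fields push forward injectively along a proper birational morphism onto a normal variety. We refer to \cite{BB} for Bruhat order and to \cite{Kumar} for Kac--Moody groups. Statements about $\Pi_{v,w}$ apply to $\oR_{v,w}$ on taking $\lambda=\rho$.

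\subsection{Richardson varieties}

The boundary $\partial=\oR_{v,w}\setminus R_{v,w}$ is the union of the $\oR_{x,y}$ over the proper subintervals $[x,y]$ of $[v,w]$. By Kumar and Schwede \cite[Theorem 3.2 and Section 4]{KS}, $\oR_{v,w}$ is normal with rational singularities, its canonical sheaf is $T$-equivariantly isomorphic to $\CO(-\partial)$, and $(\oR_{v,w},\partial)$ is log canonical. (For the last point, let $N\to\infty$ in their theorem.) Thus there is a top form $\Omega$ with divisor $-\partial$ which has at most simple poles on every normal birational model. The Deodhar decomposition \cite{Deodhar} shows that $R_{v,w}$ is rational and that its $E$-polynomial is the $R$-polynomial.

For $\mu\in W\lambda$, let $p_\mu\in G/P$ be the corresponding fixed point and $\Delta_\mu$ the corresponding extremal Pl\"ucker coordinate. For $p\in G/P$ put
\[
M(p)=\{\mu:\Delta_\mu(p)\neq0\}=\{\mu: p_\mu\in\overline{Tp}\}.
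\]
This is the vertex set of the moment polytope of $\overline{Tp}$, and it equals $M_{v,w}$ for general $p\in\Pi_{v,w}$. The Schubert cell and the opposite Schubert cell containing $p$ are indexed by elements of $M(p)$. Hence, as in \cite{BCP},
\begin{equation}\label{eq: fixed}
\Pi_{v,w}=\{p\in G/P: M(p)\subset M_{v,w}\}\qquad\text{if } v,w\in W^J.
\end{equation}
The closure of a one-dimensional $T$-orbit joins $p_\mu$ to $p_{s_\beta\mu}$ for some root $\beta$, and $T$ acts on it through $\beta$.

All our inductions use the following notation. Given $v\le w$, let $s=s_\alpha$ be a simple reflection with $sw<w$, and put
\begin{equation}\label{eq: setup}
u=\min(v,sv),\quad X=\oR_{u,w},\quad Y^+=\oR_{u,sw},\quad Y^-=\oR_{su,w},\quad
\kappa=\begin{cases}1&\text{if } su\le sw,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So $\oR_{v,w}$ is either $X$ or $Y^-$. If $w\in W^J$ then $sw\in W^J$, and if $v\in W^J$ then $u\in W^J$. The recursion for $R$-polynomials gives
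\begin{equation}\label{eq: d}
d_{u,w}=d_{u,sw}+1-\kappa,\qquad d_{su,w}=d_{u,sw}.
\end{equation}
Let $G_\alpha$ be the copy of $\mathrm{SL}_2$ for $\alpha$, with Borel subgroups $B^\pm_\alpha$. Then $X$ is $G_\alpha$-stable, $Y^\pm$ is $B_\alpha^\pm$-stable, and the maps
\begin{equation}\label{eq: sweep}
G_\alpha\times^{B_\alpha^\pm}Y^\pm\longrightarrow X
\end{equation}
are birational, since they are isomorphisms over $R_{u,w}$. If $\kappa=0$ then $[su,w]=s[u,sw]$, so $Y^-=\dot sY^+$ by \eqref{eq: fixed}.

\begin{lemma}\label{lem: kernel}
Let $t\in T$ satisfy $\beta(t)=1$ for every cover $x\lessdot s_\beta x$ in $[v,w]$. Then $t$ acts trivially on $\oR_{v,w}$.
\end{lemma}

\begin{proof}
Induct on $\ell(w)$. If $v\not\le sw$, then $\oR_{v,w}=\dot s\oR_{sv,sw}$. If $v\le sw$, then $\alpha(t)=1$. In this case $U_{-\alpha}$ preserves $\oR_{v,w}$ but not its divisor $\oR_{v,sw}$, so $U_{-\alpha}\oR_{v,sw}$ is dense.
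\end{proof}

The next lemma is proved in \cite{KLS} in finite type.

\begin{lemma}\label{lem: normal}
We have $\pi_*\CO_{\oR_{v,w}}=\CO_{\Pi_{v,w}}$. In particular, $\Pi_{v,w}$ is normal.
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem 2.2]{Fujino}: if $(Z,\Gamma)$ is a projective log canonical pair, $L$ is Cartier and $L-K_Z-\Gamma$ is ample, then sections of $L$ extend to $Z$ from any log canonical center. Take $Z=\oR_{x,w}$ and $\Gamma=\partial-c\,\mathrm{div}(\Delta_{w\rho})$ for a small rational $c>0$. For $x\lessdot x'\le w$, it follows that sections of any nef line bundle extend from $\oR_{x',w}$ to $\oR_{x,w}$. So every section of $\pi^*\CO(k)$ on $\oR_{v,w}$ extends to the Schubert variety $\oR_{e,w}$, and therefore comes from $G/P$ by \cite[Theorem 8.2.2]{Kumar}. As this holds for all $k\ge0$, the lemma follows.
\end{proof}

Let $e_\alpha$ be the vector field generating $U_\alpha$. If $w\in W^J$, then \eqref{eq: sweep} remains birational for $Y^+$ after projecting to $G/P$. A $B_\alpha^+$-invariant vector field on the fiber defines a vector field on the associated bundle, and pushing it forward gives the following.

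\begin{corollary}\label{cor: extend}
Let $w\in W^J$. A $T$-invariant vector field on $\Pi_{u,sw}$ which commutes with $e_\alpha$ extends to a vector field on $\Pi_{u,w}$ which is invariant under $T$ and $G_\alpha$.
\end{corollary}

\subsection{The maximal torus}

Write $\Pi=\Pi_{v,w}$ and $M=M_{v,w}$. The group $\Aut^0(\Pi)$ is linear, because $\Pi$ is normal and rational. Let $\TT$ be the identity component of the centralizer of $T$ in this group. Its Lie algebra consists of the $T$-invariant vector fields. We say that such a vector field $\sigma$ \emph{realizes} a function $f:M\to\C$ if
\[
\sigma(\Delta_\mu/\Delta_{\mu'})=(f(\mu)-f(\mu'))\,\Delta_\mu/\Delta_{\mu'}\qquad\text{for all }\mu,\mu'\in M.
\]
Let $\CF_{v,w}$ be the space of realizable functions. It contains the affine functions, which come from $T$.

\begin{lemma}\label{lem: torus}
The group $\TT$ is a maximal torus of $\Aut^0(\Pi)$, and it preserves $M(p)$ for all $p\in\Pi$. Every $T$-invariant vector field realizes some function and is determined by it. Hence $r(\Pi)=\dim\CF_{v,w}-1$.
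\end{lemma}

\begin{proof}
The connected group $\TT$ fixes the finitely many $T$-fixed points and permutes the $T$-orbit closures, so it preserves $M(p)$. It therefore preserves each component of $\{\Delta_\mu=0\}$, and the ratios $\Delta_\mu/\Delta_{\mu'}$ are eigenfunctions. The $\Delta_\mu$ are sections of an ample bundle with no common zero, so they define a finite morphism $\Pi\to\PP(\C^M)$. Thus $\TT$ maps with finite kernel to the diagonal torus of $\mathrm{PGL}(\C^M)$, and so it is a torus. It contains every torus which contains the image of $T$, so it is maximal. Finally, all maximal tori are conjugate.
\end{proof}

By \eqref{eq: fixed}, $\TT$ preserves every Richardson variety of $G/P$ contained in $\Pi$. Compare \cite[Theorem 3.1]{CS}.

\subsection{Combinatorics of Bruhat intervals}

Let $H$ be a plane spanned by roots. The reflections in $\Phi\cap H$ generate a dihedral group $W_H$, with simple roots determined by $\Phi^+\cap H$. Every coset of $W_H$ has a minimal element $x_0$, and $z\mapsto zx_0$ identifies the Bruhat graph of $W_H$ with that of the coset \cite{Dyer91}. The length of $x$ in its coset is $\ell_H(x)=\#\{\gamma\in\Phi^+\cap H: x^{-1}\gamma<0\}$. The planes through a positive root $\beta$ partition the other positive roots. So for $y=s_\beta x>x$ we have
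\begin{equation}\label{eq: length}
\ell(y)-\ell(x)-1=\sum_{H\ni\beta}\bigl(\ell_H(y)-\ell_H(x)-1\bigr),
\end{equation}
and all the summands are nonnegative. The following is well known for Bruhat interval polytopes \cite{TW}.

\begin{lemma}\label{lem: edges}
Every edge of $\Conv M_{v,w}$ joins $x\lambda$ to $y\lambda$ for some cover $x\lessdot y$ in $[v,w]$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is regular. An edge corresponds to a one-dimensional orbit, so it joins $x\lambda$ to $y\lambda$ with $y=s_\beta x>x$. If this is not a cover, then by \eqref{eq: length} it is not a cover in some coset $W_Hx$. The two elements covering $x$ in that coset lie in $[x,y]$, and $\beta$ is a positive combination of their roots. So the segment is not an edge.

In general, take a linear function maximized exactly on the given edge. For large $N$, the $x\in[v,w]$ with $x\lambda$ on this edge index those vertices of the polytope for $N\lambda+\rho$ at which the function exceeds some constant. The vertices of a polytope in a half-space induce a connected subgraph, so the regular case applies.
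\end{proof}

For a diamond $D$, the set $D\rho$ is the vertex set of the moment polytope of a surface. So the four roots of $D$ span a plane $H$, and $D$ is a diamond in a coset of $W_H$. No three weights in $W\lambda$ are collinear, so every function on $D\lambda$ is affine when $|D\lambda|\le 3$.

\begin{lemma}\label{lem: diamonds}
Let $D=[x,y]$ be a diamond with plane $H$ and $|D\lambda|=4$.
\begin{enumerate}[(a)]
\item If $x\lambda$ has trivial stabilizer in $W_H$, then $D$ is not exceptional.
\item Otherwise exactly one simple reflection $t$ of $W_H$ satisfies $tx>x$, and $tD=D$.
\item If $D$ is exceptional, then the Cartan matrix of $\Phi\cap H$ is not symmetric. In finite type, $\Phi\cap H$ is then $B_2$ or $G_2$, and $x\lambda$ is orthogonal to a long root in $H$. For $B_2$, the set $D\lambda$ is a full $W_H$-orbit, a square with sides parallel to the short roots.
\end{enumerate}
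\end{lemma}

\begin{proof}
If $x\lambda-y\lambda$ is parallel to a root $\delta$, then $y\lambda=s_\delta x\lambda$, since the two weights have the same norm. But $y\ne s_\delta x$ by parity. This proves (a).

For (b), identify the coset with $W_H$ and replace $\lambda$ by $x_0\lambda$, which is dominant for $W_H$. Number the simple roots $\alpha_1,\alpha_2$ of $W_H$ so that the stabilizer is $\{e,s_2\}$. We cannot have $y=xs_1s_2$ or $y=xs_2s_1$, as two weights would coincide. Hence $x\ne e$ and $D=\{x,s_ix,xs_1,s_ixs_1\}$ for some $i$. This proves (b).

Let $\{i,j\}=\{1,2\}$. Then $s_js_ix=xs_1s_2$, so one diagonal is parallel to $\alpha_j$. The sides generate the lattice $\Z\alpha_i+\Z\,x\alpha_1$. So if $D$ is exceptional, $\alpha_j$ has coefficient $1$ in $x\alpha_1$. Suppose both off-diagonal Cartan entries equal $-m$. If $m\le1$, the orbit of $\lambda$ has at most three elements. If $m\ge2$, the coefficient is $c_{\ell(x)}>1$, where $c_0=1$, $c_1=m$ and $c_{k+1}=mc_k-c_{k-1}$. Finally, if $\alpha_2$ is short, the coefficient is $2$ in type $B_2$ and is $2$ or $3$ in type $G_2$. This proves (c).
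\end{proof}

In particular, there are no exceptional diamonds when $P=B$ or the Cartan matrix of $G$ is symmetric.

\section{Toric projected Richardson varieties}\label{sec: projected}

\subsection{The lower bound}

\begin{lemma}\label{lem: no log}
A vector field on $\oR_{v,w}$ which has nonzero $T$-weight and is tangent to every boundary divisor is zero.
\end{lemma}

\begin{proof}
Such a vector field is nilpotent, so it generates an action of $\mathbb{G}_a$ preserving the affine variety $R_{v,w}$. If the action is nontrivial, then $R_{v,w}$ has a smooth open subset of the form $\mathbb{A}^1\times C$. The form $\Omega$ is regular and nowhere zero there, so it has a double pole along $\{\infty\}\times C$. This contradicts log canonicity.
\end{proof}

\begin{proposition}\label{prop: lower}
If $w\in W^J$, then $d_{v,w}\le r(\oR_{v,w})\le r(\Pi_{v,w})$.
\end{proposition}

\begin{proof}
The second inequality follows by pushing vector fields forward. For the first we induct on $\ell(w)$, with the notation \eqref{eq: setup}. We claim that among the $T$-invariant vector fields on $Y^+$, those commuting with $e_\alpha$ form a subspace of codimension at most $\kappa$.

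By the lifting property, every cover $x\gtrdot u$ other than $su$ satisfies $sx>x$. So $e_\alpha$ is tangent to all boundary divisors of $Y^+$ other than $\oR_{su,sw}$. If $\kappa=0$, then $e_\alpha=0$ on $Y^+$ by Lemma \ref{lem: no log}, and the claim holds.

Let $\kappa=1$. Choose a cocharacter $\eta$ which vanishes on $\alpha$ and is negative on the other simple roots. Taking limits under $\eta$ retracts the open set $Y^+\cap(B^-uB\cup B^-suB)/B$ onto the curve $C=\oR_{u,su}$, and the fiber over $suB$ is dense in $\oR_{su,sw}$. An $\eta$-invariant vector field which vanishes on $C$ is tangent to the fibers of this retraction. Now let $\sigma$ be $T$-invariant. Then $[\sigma,e_\alpha]$ has weight $\alpha$, so it agrees on $C$ with a multiple $c(\sigma)e_\alpha$. The difference $[\sigma,e_\alpha]-c(\sigma)e_\alpha$ is thus tangent to $\oR_{su,sw}$. It is tangent to the other boundary divisors because $\sigma$ and $e_\alpha$ are. By Lemma \ref{lem: no log} it vanishes, which proves the claim.

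By Corollary \ref{cor: extend} and induction, $X$ carries $d_{u,sw}-\kappa$ independent vector fields invariant under $T$ and $G_\alpha$. They vanish on the $G_\alpha$-orbit $\oR_{sw,w}\cong\PP^1$, and the vector field of $\alpha^\vee$ does not. So $r(X)\ge d_{u,sw}-\kappa+1=d_{u,w}$. All these vector fields are tangent to $Y^-$. If $\kappa=1$, they stay independent on $Y^-$, because $\oR_{sw,w}\subset Y^-$ and $G_\alpha Y^-=X$. If $\kappa=0$, then $Y^-\cong Y^+$. In both cases $r(Y^-)\ge d_{u,sw}=d_{su,w}$.
\end{proof}

\subsection{The upper bound}

Let $\CA_{v,w}$ be the space of functions on $M_{v,w}$ which are affine on $D\lambda$ for every diamond $D\subset[v,w]$. Define the larger space $\CA'_{v,w}$ in the same way using only the non-exceptional diamonds.

\begin{lemma}\label{lem: necessary}
We have $\CF_{v,w}\subset\CA'_{v,w}$. If $v,w\in W^J$, then $\CF_{v,w}\subset\CV_{v,w}\subset \CA'_{v,w}$.
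\end{lemma}

\begin{proof}
Let $Q=z[x,y]\lambda$ be a quadrilateral and $p$ a general point of $\dot z\,\Pi_{x,y}$, so that $M(p)=Q$. We have $p\in\Pi_{v,w}$ if $z=e$ and $[x,y]\subset[v,w]$. By \eqref{eq: fixed} the same holds if $v,w\in W^J$ and $Q\subset M_{v,w}$. Suppose that $p\in\Pi_{v,w}$ and that some realizable function is not affine on $Q$. We must show that $Q$ is exceptional.

Every function on $Q$ now extends to a realizable one. Hence $\overline{\TT p}$ maps onto $\PP(\C^Q)=\PP^3$. So for each diagonal $\{\mu,\mu'\}$ there is $p'\in\overline{\TT p}$ with $M(p')=\{\mu,\mu'\}$. The orbit $Tp'$ is one-dimensional, and $T$ acts on it through a root $\delta$ parallel to $\mu-\mu'$. By Lemma \ref{lem: kernel}, the subgroup of $T$ on which $\Lambda_Q$ is trivial fixes $p$. It commutes with $\TT$, so it fixes $p'$. Hence $\delta\in\Lambda_Q$.
\end{proof}

Keep the notation \eqref{eq: setup}, and let $M^+=\{\mu\in M_{v,w}:\langle\mu,\alpha^\vee\rangle>0\}$. The lifting property gives $sM^+\subset M_{v,w}$. The \emph{slope} of a function $f$ at $\mu\in M^+$ is
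\[
\frac{f(\mu)-f(s\mu)}{\langle\mu,\alpha^\vee\rangle}.
\]
Suppose $\mu,\mu'\in M^+$ are joined by an edge of $\Conv M_{v,w}$. By Lemma \ref{lem: edges}, $\{\mu,\mu',s\mu,s\mu'\}$ is the quadrilateral of a diamond $\{x,y,sx,sy\}\subset[v,w]$. If $f$ is affine on it, then $f$ has the same slope at $\mu$ and $\mu'$. Since $M^+$ is connected by such edges, every $f\in\CA_{v,w}$ has constant slope.

A function $f$ with all slopes zero extends uniquely to an $s$-invariant function $\tilde f$ on $M_{u,w}=M_{v,w}\cup sM_{v,w}$. This extension is determined by its restriction to $M_{u,sw}$.

\begin{lemma}\label{lem: fold}
Suppose all slopes of $f$ are zero. If $f\in\CA_{v,w}$, then $\tilde f\in\CA_{u,w}$. If $f\in\CA'_{v,w}$, then $\tilde f\in\CA'_{u,w}$.
\end{lemma}

\begin{proof}
Call $z$ \emph{high} if $sz<z$ and \emph{low} otherwise. The high elements of $[u,w]$ lie in $[v,w]$, and a high element covering a low element $z$ equals $sz$. Let $D=[x,y]\subset[u,w]$ be a diamond with $|D\lambda|=4$. If $x$ is high, then $D\subset[v,w]$. If all of $D$ is low, then $sD$ is a diamond in $[v,w]$, which is exceptional exactly when $D$ is. If $x$ is low and $y$ is high, then $D=\{x,sx,sy,y\}$. Here $\tilde f$ is constant on each of two parallel sides, so it is affine.

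In the remaining case $D=\{x,sx,b,y\}$ with $x,b,y$ low. Then $s$ is a simple reflection of $W_H$ and $sD\ne D$. By Lemma \ref{lem: diamonds}(b), $x\lambda$ has trivial stabilizer in $W_H$. So the diamond $D'=\{sx,y,sb,sy\}\subset[v,w]$ is not exceptional, and $f$ agrees on $D'\lambda$ with an affine function $\phi$ on the plane $x\lambda+H$. As $\phi$ takes equal values at the distinct points $y\lambda$ and $sy\lambda$, it is $s$-invariant. Since $D\subset D'\cup sD'$, we get $\tilde f=\phi$ on $D\lambda$.
\end{proof}

\begin{lemma}\label{lem: visible}
If $w\in W^J$ and $\kappa=1$, then $M_{u,sw}$ contains two distinct weights $\mu$ and $s\mu$.
\end{lemma}

\begin{proof}
The interval $[u,sw]$ contains the high element $su$. Let $x$ be a maximal high element, and put $\gamma=-x^{-1}\alpha>0$. Since $sx\in[u,sw]$, we are done unless $\langle\lambda,\gamma^\vee\rangle=0$. In that case $sw\gamma>0$, because $sw\in W^J$. So $\gamma^\vee$ is negative at $x^{-1}\rho$ and positive at $(sw)^{-1}\rho$. It therefore increases along some edge of $\Conv\{z^{-1}\rho:x\le z\le sw\}$ leaving $x^{-1}\rho$. By Lemma \ref{lem: edges}, this edge comes from a cover $x\lessdot xs_\delta$ with $\delta>0$, and it points in the direction $-\delta$. Thus $\langle\delta,\gamma^\vee\rangle<0$, and so $s_\delta\gamma>0$. Then $(xs_\delta)^{-1}\alpha<0$, so $xs_\delta$ is high. This contradicts the choice of $x$.
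\end{proof}

\begin{proposition}\label{prop: upper}
If $w\in W^J$, then $\dim\CA_{v,w}\le d_{v,w}+1$.
\end{proposition}

\begin{proof}
Induct on $\ell(w)$, the case $w=e$ being clear. By Lemma \ref{lem: fold}, the functions of slope zero in $\CA_{v,w}$ embed in $\CA_{u,sw}$. If $\kappa=1$, the image misses the linear function $\alpha^\vee$ by Lemma \ref{lem: visible}. So these functions form a space of dimension at most $d_{u,sw}+1-\kappa$. Its codimension in $\CA_{v,w}$ is at most one, since slopes are constant. If $v=su$ and $\kappa=0$, the codimension is zero, since $M^+$ is empty. Now apply \eqref{eq: d}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The lower bound is Proposition \ref{prop: lower}. If there is no exceptional diamond, then combining it with Lemmas \ref{lem: torus} and \ref{lem: necessary} and Proposition \ref{prop: upper} gives
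\begin{equation}\label{eq: tame}
\CF_{v,w}=\CA_{v,w},\qquad r(\Pi_{v,w})=r(\oR_{v,w})=d_{v,w}.
\end{equation}
So (b) holds if and only if $d_{v,w}=\ell(v,w)$. By Brenti \cite[Theorem 6.3]{Brenti}, this is equivalent to (c), and also to the $R$-polynomial being $(q-1)^{\ell(v,w)}$. In particular (a) implies (c). Also (d) implies (c), since $S_3$ is not a lattice.

Assume (c). Then $\oR_{v,w}$ is toric for its torus $\TT$, and each stratum $R_{x,y}$ is a finite union of orbits. Its $E$-polynomial is $(q-1)^{\ell(x,y)}$, so it is a single orbit. This gives (a). As in \cite{GKS}, the faces of the moment polytope correspond to the subintervals of $[v,w]$. The faces containing the vertex $v$ form a lattice isomorphic to $[v,w]$, which gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: range}]
The listed cases are exactly those in which some plane of type $B_2$ or $G_2$ contains a long root orthogonal to $\lambda$, without being orthogonal to $\lambda$ itself. Indeed, in type $B_n$ these planes are the coordinate planes, while in the other three types the planes through a given long root span the whole space. Outside the listed cases, Lemma \ref{lem: diamonds}(c) and Theorem \ref{thm: A} apply.

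In the listed cases, conjugate the plane so that it is spanned by simple roots $\alpha_1$ (short) and $\alpha_2$ (long). We obtain $v\in W^J$ with $\langle v\lambda,\alpha_1^\vee\rangle>0$ and $\langle v\lambda,\alpha_2^\vee\rangle=0$. Then $w=s_1s_2s_1v$ lies in $W^J$, and $[v,w]\cong S_3$. The variety $\Pi_{v,w}$ is $\PP^3$ for $B_2$. For $G_2$ it is the three-dimensional Schubert variety of the quadric $Q^5$, that is, the hypersurface $z_0^2=z_1z_2$ in $\PP^4$. Both are toric.
\end{proof}

\section{Richardson varieties of finite type}\label{sec: finite}

In this section $G$ has finite type, $v,w\in W^J$, and $\CT$ is the tangent bundle of $G/P$. The weights of $\CT$ at $p_\mu$ are the roots $\gamma$ with $\langle\mu,\gamma^\vee\rangle<0$. By Lemmas \ref{lem: torus} and \ref{lem: necessary}, Theorem \ref{thm: B} amounts to the statement that every $f\in\CV_{v,w}$ is realizable.

We may assume that $G$ is simple. Indeed, for a product of two groups $\Conv M_{v,w}$ is a product of two polytopes, and the product of two edges is a non-exceptional quadrilateral. So $f$ is a sum of functions on the two factors.

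\subsection{A vanishing theorem}

The next two lemmas hold for any reductive group. A subscript $\chi$ denotes a $T$-weight space.

\begin{lemma}\label{lem: localize}
Let $Z\subset G/B$ be a Richardson variety and $\eta$ a cocharacter with centralizer $L$. Let $Z_\eta$ be the component of the fixed locus $Z^\eta$ whose attracting set is open. Then $Z_\eta$ is a Richardson variety in a complete flag variety of $L$. Let $\CE$ be a $T$-equivariant vector bundle on $Z$ whose weights $\gamma$ at the fixed points all satisfy $\langle\gamma,\eta\rangle\le\langle\chi,\eta\rangle$. Then $H^j(Z,\CE)_\chi\cong H^j(Z_\eta,\CE)_\chi$ for all $j$.
\end{lemma}

\begin{proof}
The component $F$ of $(G/B)^\eta$ containing $Z_\eta$ is a complete flag variety of $L$. The set $Z\cap F$ is the intersection of a $(B\cap L)$-stable and a $(B^-\cap L)$-stable closed subset, so it is a union of Richardson varieties of $F$. Its connected component $Z_\eta$ is irreducible, being the image of the open attracting set $U$. So it is one of them.

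Put $m=\langle\chi,\eta\rangle$. The retraction $U\to Z_\eta$ is affine, and the ideal of $Z_\eta$ has negative $\eta$-weights. So $H^j(U,\CE)$ and $H^j(Z_\eta,\CE)$ agree in $\eta$-weight $m$. Let $\phi:\widetilde Z\to Z$ be a projective equivariant resolution. The complement of $\phi^{-1}(U)$ is a union of non-open Bia{\l}ynicki-Birula strata $C$, whose normal bundles $N$ have negative weights. The local cohomology of $\phi^*\CE$ along $C$ is built from the groups $H^*(C,\phi^*\CE\otimes\det N\otimes \mathrm{Sym}^kN)$, all of whose weights are less than $m$. So $\widetilde Z$ and $\phi^{-1}(U)$ have the same cohomology in weight $m$. Since $Z$ has rational singularities, so do $Z$ and $U$.
\end{proof}

\begin{lemma}\label{lem: step}
Let $\CE$ be a $G$-equivariant vector bundle on $G/B$, let $\chi$ be orthogonal to all roots, and let $k\ge0$. Suppose that $H^j(Z,\CE)_{\chi+n\alpha}=0$ for all Richardson varieties $Z$, all roots $\alpha$, all $n\ne0$ and all $j>k$. Then $H^j(Z,\CE)_\chi=0$ for all $Z$ and all $j>k+1$.
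\end{lemma}

\begin{proof}
The source and target of \eqref{eq: sweep} have rational singularities. The Leray spectral sequence over $\PP^1=G_\alpha/B^\pm_\alpha$ therefore gives
\[
0\to H^1\bigl(\PP^1,H^{j-1}(Y^\pm,\CE)\bigr)\to H^j(X,\CE)\to H^0\bigl(\PP^1,H^j(Y^\pm,\CE)\bigr)\to0,
\]
where a $B^\pm_\alpha$-module is identified with its associated bundle. Keep only the weights in $\chi+\Z\alpha$. For $j>k+1$, both modules then have the single weight $\chi$, so their bundles are trivial. Hence $H^j(\,\cdot\,,\CE)_\chi$ is the same for $X$, $Y^+$ and $Y^-$. Induction on $\ell(w)$ reduces us to a point.
\end{proof}

\begin{proposition}\label{prop: vanishing}
Let $G$ be simple and not of type $G_2$. Let $Z\subset G/B$ be a Richardson variety with boundary $\partial$, and let $\alpha$ be a root. Then
\[
H^i(Z,\pi^*\CT(-\partial))_\alpha=0\ \text{ for } i<\dim Z-1,\qquad H^i(Z,\pi^*\CT(-\partial))_0=0\ \text{ for } i<\dim Z-2.
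\]
\end{proposition}

\begin{proof}
Let $\CE$ be the dual of $\pi^*\CT$. By Serre duality we must show that $H^j(Z,\CE)_\chi$ vanishes for $j>1$ when $\chi$ is a root, and for $j>2$ when $\chi=0$.

Suppose first that $\chi$ is at least as long as a long root. Then $(\gamma,\chi)<(\chi,\chi)$ for all roots $\gamma\neq\chi$. Apply Lemma \ref{lem: localize} with a generic $\eta$ close to the direction of $\chi$. Then $Z_\eta$ is a point, so $H^j(Z,\CE)_\chi=0$ for $j>0$. This uses only that the weights of $\CE$ are roots of $G$, so it also applies to Richardson varieties of Levi subgroups.

Next let $\chi$ be a short root, in a type with two root lengths. Since $G$ is not $G_2$, we have $\langle\gamma,\chi^\vee\rangle\le2$ for all roots $\gamma$. So Lemma \ref{lem: localize} with $\eta=\chi^\vee$ replaces $Z$ by a Richardson variety of the centralizer $L$ of $\chi^\vee$. For a root $\beta$ of $L$ and $n\ne0$ we have $|\chi+n\beta|^2\ge2|\chi|^2$, so the first case covers $\chi+n\beta$. Lemma \ref{lem: step} for $L$ with $k=0$ gives vanishing for $j>1$.

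These two cases cover all nonzero multiples of roots. Lemma \ref{lem: step} for $G$ with $k=1$ now settles $\chi=0$.
\end{proof}

\subsection{Groups of rank at most three}

We begin with the inductive step for functions of slope zero.

\begin{lemma}\label{lem: commute}
Let $G$ be simple and not of type $G_2$. In the notation \eqref{eq: setup}, suppose that $f:M_{v,w}\to\C$ has all slopes zero and that $\tilde f|_{M_{u,sw}}$ is realizable. Then $f$ is realizable.
\end{lemma}

\begin{proof}
Let $\sigma$ realize $\tilde f$ on $\Pi_{u,sw}$, and put $\xi=[\sigma,e_\alpha]$. It suffices to show that $\xi=0$. For then Corollary \ref{cor: extend} gives a $G_\alpha$-invariant vector field on $\Pi_{u,w}$. It realizes the $s$-invariant function $\tilde f$, and it is tangent to the Richardson variety $\Pi_{v,w}$.

View $\xi$ as a section of $\pi^*\CT$ of weight $\alpha$ on $Y^+$. By Proposition \ref{prop: vanishing} and induction on the dimension of strata, it is enough to show that $\xi$ vanishes on the strata of dimension at most one. On a $T$-curve with root $\alpha$, the field $\sigma$ vanishes and $e_\alpha$ is tangent, so $\xi=0$ there. At a fixed point on no such curve both $\sigma$ and $e_\alpha$ vanish. Hence $\xi$ vanishes at all fixed points.

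It remains to treat a curve $C=\Pi_{x,y}$ with $x\lessdot y=s_\beta x$ and $\beta\in\Phi^+\setminus\{\alpha\}$. Let $n\le3$ be the number of roots in the $\beta$-string through $\alpha$. The summand of $\CT|_C$ with weights in $\alpha+\Z\beta$ is an $\mathrm{SL}_2$-equivariant quotient of $\mathrm{Sym}^{n-1}\C^2\otimes\CO_C$. If it has rank $k$, it is $\CO(n-k)^{\oplus k}$. So it has a nonzero section with two zeros only if $n=3$ and $k=1$. In that case $\alpha-\beta$ is the only root of the string which pairs negatively with $x\lambda$. Then $x\lambda$ pairs positively, and $y\lambda$ negatively, with each of $\beta-\alpha$, $\beta$, $\beta+\alpha$. These roots are positive since $\alpha$ is simple. By \eqref{eq: length}, $y$ does not cover $x$, a contradiction.
\end{proof}

\begin{proposition}\label{prop: rank 3}
If $G$ has rank at most three, every $f\in\CV_{v,w}$ is realizable.
\end{proposition}

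\begin{proof}
Write $\Pi=\Pi_{v,w}$ and $M=M_{v,w}$. By \eqref{eq: tame} we may assume that exceptional diamonds exist. By Lemma \ref{lem: diamonds}(c), $G/P$ is then $\PP^3$ in type $B_2$, or $Q^5$ in type $G_2$, or $G$ has type $B_3$ or $C_3$.

If $G/P$ is a projective space, its diagonal torus realizes every function. Suppose $G/P$ is $Q^5$ in type $G_2$ or the spinor variety $Q^6$ in type $B_3$. The weights come in pairs $\pm\mu$, and any two pairs form a non-exceptional quadrilateral, a rectangle whose sides are parallel to a long and a short root. So $f(\mu)+f(-\mu)$ is the same for all pairs contained in $M$. We can extend $f$ to $W\lambda$ keeping this property. The extension is realized on the quadric by a maximal torus of $\mathrm{SO}_7$ or $\mathrm{SO}_8$, which preserves $\Pi$ by \eqref{eq: fixed}.

For the remaining flag varieties of types $B_3$ and $C_3$, we show by induction on $\ell(w)$ that every $f\in\CA'_{v,w}$ is realizable. It suffices to find a simple reflection $s=s_\alpha$ with $sw<w$, and a realizable function with the same slopes as $f$. After subtracting that function we conclude by Lemmas \ref{lem: fold} and \ref{lem: commute}.

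Call an edge $[\mu,\mu']$ of $\Conv M$ with ends in $M^+$ \emph{special} if $\{\mu,\mu',s\mu,s\mu'\}$ is exceptional. The non-special edges divide $M^+$ into connected \emph{classes}, and every function in $\CA'_{v,w}$ has constant slope on each class. If there is at most one class, a linear function has the same slopes as $f$. This is the case when $\alpha$ is long, by Lemma \ref{lem: diamonds}(c). So assume that all left descents of $w$ are short, fix one, and assume that there are at least two classes. We will show that there are exactly two, and that some realizable function has nonconstant slope. Together with $\alpha^\vee$, it then produces all possible slopes.

Let $K$ be the face of $\Conv M$ on which $\alpha^\vee$ is maximal, so $\dim K\le2$. Special edges are orthogonal to $\alpha$, and every vertex is joined to $K$ by a path along which $\alpha^\vee$ strictly increases. So every class meets $K$, and the special edges disconnect the graph of $K$. If the special edges of $K$ are all parallel, then there are exactly two classes, and $K$ either is a special edge or has two special edges. We use standard coordinates $\mu=\sum\mu_i\varepsilon_i$.

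\smallskip
\noindent\textbf{Type $C_3$.} Here $\alpha=\varepsilon_i-\varepsilon_{j}$ with $j=i+1$. The ends of a special edge have $(\mu_i,\mu_j)=(a,0)$ and $(0,-a)$ for some $a>0$. So special edges are parallel, and $\lambda_3=0$. Also $\lambda_2>0$, as $G/P\ne\PP^5$. Thus $G/P$ parametrizes isotropic planes in $\C^6$, possibly together with a line in the plane. Index the coordinates of $\C^6$ by $1,2,3,\bar3,\bar2,\bar1$. In Pl\"ucker coordinates, the plane is isotropic when $p_{1\bar1}+p_{2\bar2}+p_{3\bar3}=0$.

Since $K$ contains a special edge, $\mu_i-\mu_j\le\lambda_1$ on $M$. So no $\mu\in M$ has $\mu_i>0>\mu_j$, and $p_{i\bar j}=0$ on $\Pi$. Furthermore, $M$ cannot contain both a weight with $\mu_i,\mu_j>0$ and a weight with $\mu_i,\mu_j<0$, because the weight with $(\mu_i,\mu_j)=(\lambda_2,-\lambda_1)$ lies between them in Bruhat order. So $p_{ij}p_{\bar i\bar j}=0$ on $\Pi$. The three-term Pl\"ucker relation gives $p_{i\bar i}p_{j\bar j}=0$, and hence $p_{k\bar k}=0$ on $\Pi$ for some $k\in\{i,j\}$. Rescaling the coordinate $k$ of $\C^6$ therefore maps $\Pi$ into $G/P$, and it preserves $\Pi$ by \eqref{eq: fixed}. It realizes $\mu\mapsto\max(\mu_k,0)$, which has different slopes at the two ends of a special edge.

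\smallskip
\noindent\textbf{Type $B_3$.} Here $\alpha=\varepsilon_3$ is the only descent, so the coordinates of $w\lambda$ weakly decrease. Note that $(w\lambda)_1\le\mu_1\le(v\lambda)_1$ on $M$. If $(w\lambda)_1=\lambda_1$, then $M$ lies in a single orbit of type $B_2$. This orbit is an exceptional square, so $\Pi=\PP^3$ and every function is realizable.

Otherwise $(w\lambda)_3=-\lambda_1$. As $M^+$ is nonempty, $sw\lambda\in M$, so $\mu_3=\lambda_1$ on $K$. A special edge of $K$ is parallel to $\varepsilon_k$ for some $k\le2$, and has $\mu_k=\pm\lambda_1$ at its ends. Since $G/P\ne Q^6$, we get $\lambda=(a,a,b)$ with $a>b\ge0$, and $w\lambda=(\pm b,-a,-a)$. So $\mu_1\ne-a$ on $M$, and each special edge of $K$ joins $(c,a,a)$ to $(c,-a,a)$ with $c=\pm b$. These edges are parallel. So there are two classes, and $|\mu_1|\le b$ on $K$.

Thus $M$ contains $(c,a,a)$ but not its reflection $(a,c,a)$ in $\varepsilon_1-\varepsilon_2$. By the lifting property this reflection is a left descent of $v$, so $(v\lambda)_1<(v\lambda)_2$. Hence $|\mu_1|=b$ on all of $M$. Therefore $\Pi$ lies in the locus where the isotropic plane $V_2$ of the flag is contained in the subspace $\C^5\subset\C^7$ with weights $0,\pm\varepsilon_2,\pm\varepsilon_3$. If $b=0$, this locus is $\mathrm{OG}(2,5)=\PP^3$. If $b>0$, it is the bundle of isotropic lines in $V_2^\perp/V_2$ over $\PP^3$. Now $V_2^\perp/V_2$ is the orthogonal sum of a constant plane and a self-dual line bundle, and the latter is trivial. So the locus is $\PP^3\times\PP^1$. In both cases the three-dimensional torus of $\PP^3$ commutes with $T$, so it preserves $\Pi$. It realizes every function of $(\mu_2,\mu_3)$, including one of nonconstant slope.
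\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm: B}]
We may assume that $G$ is simple of rank at least four. Let $f\in\CV_{v,w}$. For all $[x,y]\subset[v,w]$ we construct $T$-invariant sections $\sigma_{x,y}$ of $\pi^*\CT$ on $\oR_{x,y}$ which are compatible with restriction.

Suppose first that $\ell(x,y)\le3$. The roots of the covers in $[x,y]$ span a space of dimension at most three, the direction space of the moment polytope of $\oR_{x,y}$. Let $T'\subset T$ be the subtorus annihilated by this space, and let $L$ be its centralizer. By Lemma \ref{lem: kernel}, $\Pi_{x,y}$ lies in a component $F$ of $(G/P)^{T'}$, which is a partial flag variety of $L$. Let $E_{x,y}$ be the closure of $F\cap ByP/P\cap B^-xP/P$. It is a Richardson variety of $F$, and
\[
\Pi_{x,y}\subset E_{x,y}\subset\Pi_{v,w}.
\]
Every quadrilateral for $F$ is a quadrilateral for $G/P$. Indeed, after translating by $W$ we may assume that $L$ is a standard Levi subgroup, and then the diamonds in a coset of its Weyl group are diamonds in $W$. Being exceptional depends only on the roots in the plane of the quadrilateral. So by Proposition \ref{prop: rank 3}, there is a unique $T$-invariant vector field on $E_{x,y}$ realizing the restriction of $f$. View it as a section of $\CT$, and let $\sigma_{x,y}$ be its pullback to $\oR_{x,y}$.

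If $[x',y']\subset[x,y]$, then $E_{x',y'}$ is the closure of the set of points of $E_{x,y}$ which are fixed by a given subtorus and have given limits under a regular dominant cocharacter. So every $T$-invariant vector field on $E_{x,y}$ is tangent to $E_{x',y'}$. By uniqueness, $\sigma_{x,y}$ restricts to $\sigma_{x',y'}$.

Now let $\ell(x,y)\ge4$, and suppose the sections have been constructed for all proper subintervals. Richardson varieties are compatibly Frobenius split, so intersections of unions of them are reduced \cite[Chapter 2]{BK}. The given sections therefore glue to a section on the boundary of $\oR_{x,y}$. By Proposition \ref{prop: vanishing} we have $H^1(\oR_{x,y},\pi^*\CT(-\partial))_0=0$, so this section extends to a $T$-invariant section $\sigma_{x,y}$.

By Lemma \ref{lem: normal}, $\sigma_{v,w}$ descends to a $T$-invariant section $\sigma$ of $\CT$ on $\Pi_{v,w}$. We claim that it is tangent to $\Pi_{v,w}$. The chart $\{\Delta_{w\lambda}\ne0\}$ of $G/P$ is an affine space whose coordinates have roots as weights. The cell $BwP/P$ is cut out by the coordinates $z$ of positive weight. The part of $\Pi_{v,w}$ in this chart is closed in the cell, so it has no nonzero function whose weight is a positive root. Hence $\sigma(z)=0$, and $\sigma$ is tangent to $BwP/P$. In the same way it is tangent to $B^-vP/P$. The two cells meet transversally in a dense subset of $\Pi_{v,w}$, which proves the claim.

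By Lemma \ref{lem: torus}, $\sigma$ realizes some function $f'$. By construction, $f'-f$ takes equal values at $x\lambda$ and $y\lambda$ for every cover $x\lessdot y$ in $[v,w]$. So $f'-f$ is constant, and $f$ is realizable.
\end{proof}

\section{Examples}\label{sec: examples}

\begin{example}
For $G=\mathrm{Sp}_4$, the two maximal parabolic subgroups give $\PP^3$ and the quadric $Q^3$. They are exchanged by an automorphism of the Coxeter system, and in both cases the four weights form a single quadrilateral. For $\PP^3$ its sides are parallel to short roots and it is exceptional, so $r=3$. For $Q^3$ its sides are parallel to long roots and it is not exceptional, so $r=2$. Thus no criterion stated only in terms of the Coxeter group and $J$ can classify toric Richardson varieties in $G/P$.
\end{example}

\begin{example}
For $\PP^{2n-1}=\mathrm{Sp}_{2n}/P$ we have $v=e$, $w=s_1\cdots s_n\cdots s_1$ and $d_{v,w}=n$. The quadrilaterals are the squares $\{\pm\varepsilon_i,\pm\varepsilon_j\}$, and all are exceptional. Theorem \ref{thm: B} gives $r=2n-1$. So the maximal torus can exceed the torus of \cite{BGS} by any number of dimensions.
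\end{example}

\begin{example}
Let $G=\mathrm{Sp}_6$ and $\lambda=(1,1,0)$, so that $G/P$ is the Grassmannian of isotropic planes. Take $v=e$ and $w=s_1s_2s_3s_2$, so that $\ell(v,w)=4$ and $d_{v,w}=3$. Then
\[
M_{v,w}=\{(1,1,0),\ (1,-1,0),\ (-1,1,0),\ (1,0,\pm1),\ (0,1,\pm1)\}.
\]
There are two exceptional squares, in the planes $\mu_1=1$ and $\mu_2=1$. The other quadrilaterals are two trapezoids and one rectangle. Together they impose the two equations
\[
f(1,-1,0)-f(-1,1,0)=2\bigl(f(1,0,c)-f(0,1,c)\bigr),\qquad c=\pm1.
\]
So $\dim\CV_{v,w}=5$, and $\Pi_{v,w}$ is a toric fourfold although $[v,w]$ is not a lattice. Here $G/P$ is not one of Demazure's exceptions.
\end{example}

\end{document}
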